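\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Rectangular Pegs from the Riemann Mapping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asano and Ike showed by microlocal sheaf theory that a Jordan curve with a continuous Legendrian lift, for instance a rectifiable one, inscribes rectangles of all aspect ratios.
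We give a short proof of their theorem by deforming the Riemann map.
The tools are classical function theory and the Sard--Smale theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1911, Toeplitz~\cite{Toeplitz} raised the question now known as the Square Peg Problem:
\begin{center}
Can the four vertices of a square be found on every Jordan curve?
\end{center}
The Rectangular Peg Problem is the same question for a rectangle of any given shape.
Greene and Lobb~\cite{GL21} settled it for smooth curves, and Asano and Ike~\cite{AI} extended the answer to the following class.
We regard a Jordan curve as a $2\pi$-periodic map $\bR\to\bR^2_{x,\xi}$ and put $\lambda=\xi\,dx$.

\begin{definition}[{\cite[Def.~1.1]{AI}}]\label{def:lift}
A Jordan curve $c$ \emph{admits a continuous Legendrian lift} if there are smoothly embedded Jordan curves $c_n$ such that
\begin{itemize}
\item[(1)] $c_n\to c$ uniformly;
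\item[(2)] the functions $f_n(t)\coloneqq\int_0^t c_n^*\lambda$ converge locally uniformly on $\bR$.
\end{itemize}
\end{definition}

For $\theta\in(0,\pi)$, a rectangle whose diagonals meet at the angle $\theta$ is called a \emph{$\theta$-rectangle}.
The purpose of this paper is to give an elementary proof of the following theorem.

\begin{theorem}[{Asano--Ike \cite[Thm.~1.3]{AI}}]\label{thm:main}
If a Jordan curve admits a continuous Legendrian lift, then it contains the vertices of a $\theta$-rectangle for each $\theta\in(0,\pi)$.
\end{theorem}

We also include the short deduction of its best known consequence.

\begin{corollary}[\cite{AI}]\label{cor:rectifiable}
A Jordan curve of finite length contains the vertices of a $\theta$-rectangle for each $\theta\in(0,\pi)$.
\end{corollary}

The hypothesis of Theorem~\ref{thm:main} is also known to hold for locally monotone curves~\cite{AI}, for curves of finite $p$-variation with $p<2$~\cite{AI26,LiPan}, and for boundaries of H\"older Jordan domains~\cite{AI26}.

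\subsection{Our strategy}

Let $\gamma$ be an analytic Jordan curve in $\bC$ enclosing area $A$.
Splitting its Riemann map into even and odd parts, we get holomorphic functions $p,q$ on the unit disk such that both values of $p(z)\pm\sqrt z\,q(z)$ lie on $\gamma$ when $|z|=1$.

The first ingredient is to pull the branch point of $\sqrt z$ apart into two branch points $\pm r$.
That is, we look for $p,q$ such that
\[
u=(p+Q,\,p-Q),\qquad Q(z)=(z-r)^{\theta/2\pi}(z+r)^{(\pi-\theta)/2\pi}q(z),
\]
has boundary values in $\gamma\times\gamma$.
Going around $r$ rotates the segment with endpoints $p\pm Q$ about its midpoint by $\theta$.
The energy of $u$ is always $A$.
When $r$ is close to $1$, the length--area method therefore gives a crosscut separating $r$ from $-r$ on which $u$ is almost constant.
The boundary values of $u$ at its two ends are the diagonals of an approximate $\theta$-rectangle on $\gamma$.

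The second ingredient is a normalization: at $z=1$ and at $z=-1$, the two points $p\pm Q$ must be antipodal in the parametrization of $\gamma$.
This traps a definite amount $\kappa$ of energy near each of $\pm1$, a fact that we use twice.
First, the energy cannot all concentrate at one point.
This gives compactness, and then a degree argument produces $u$ for every $r<1$.
Second, the energy on one side of the crosscut lies in $[\kappa,A-\kappa]$.
If the approximate rectangles on the curves $c_n$ shrank to a point, condition~(2) would force this energy to approach a multiple of $A$.

The argument needs no sheaves, Floer homology, Gromov compactness or $C^0$ symplectic topology.
It does not rely on the smooth case of the theorem, and curves of positive measure need no separate treatment.
\smallskip

Section~\ref{sec:prelim} collects standard facts.
Section~\ref{sec:disks} defines the maps $u$ and proves the estimates, and Section~\ref{sec:existence} shows that these maps exist.
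Theorem~\ref{thm:main} and Corollary~\ref{cor:rectifiable} are proved in Section~\ref{sec:curves}.

\subsection{Related work}

We mention only the sources of the ideas used here, and refer to Matschke~\cite{Matschke} for the history of the problem.

The description of rectangles by rotating $\gamma\times\gamma$ about the diagonal of $\bC^2$ is due to Greene and Lobb~\cite{GL21,GL24}, following Vaughan and Hugelmeyer~\cite{Hugelmeyer}.
Tao~\cite{Tao} brought integrals of $\lambda$ into the subject.
Greene and Lobb~\cite{GL24} showed that rectangles whose action stays away from $0$ and $A$ cannot shrink to a point along curves of bounded length.
With Floer homology they obtained an interval of angles for each rectifiable curve, and later a set of angles of positive measure for each Jordan curve~\cite{GL26}.

The closest work is that of Asano and Ike~\cite{AI}, who obtained the action bound for every angle.
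As they report in~\cite{AI26}, Guillermou found the theorem independently.
The last step of our proof is their observation that degenerate rectangles have action in $A\bZ$.
They also factor the rotation by $\pi$ into rotations by $\theta$ and $\pi-\theta$, and they use the nonzero class in $H^1(\gamma\times\gamma;\bZ/2)$ that vanishes on the diagonal.
Our circle of antipodal pairs is Poincar\'e dual to that class.
What is new here is the direct proof of the action bound.

Finding holomorphic disks by deformation and an energy bound goes back to Gromov~\cite{Gromov}.
Our family is an explicit instance of disks with moving Lagrangian boundary conditions, as in Akveld--Salamon~\cite{AS}, and the limit $r\to1$ is a stretching argument in the spirit of Oh~\cite{Oh}.
Deformation methods for nonlinear Riemann--Hilbert problems were developed by Shnirel'man~\cite{Shnirelman} and Forstneri\v{c}~\cite{Forstneric}.
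The use of the length--area method together with a three-point condition comes from the Plateau problem~\cite{Courant}.
No result from the works in this subsection is needed in our proof.

\section{Preliminaries}\label{sec:prelim}

We identify $\bR^2$ with $\bC$ by $w=x+i\xi$ and write $\bD$ for the open unit disk.
Instead of $\lambda$, we use the rotation-invariant primitive of the area form
\begin{equation}\label{eq:alpha}
\alpha\coloneqq\tfrac12\Imag(\bar w\,dw)=\tfrac12d(x\xi)-\lambda .
\end{equation}

\subsection{Analytic curves}

By an \emph{analytic curve} we mean a real analytic embedding $\gamma\colon\bR/2\pi\bZ\to\bC$, oriented counterclockwise.
We also write $\gamma$ for its image, and $A(\gamma)$ for the enclosed area.
The function $F_\gamma(s)\coloneqq\int_0^s\gamma^*\alpha$ satisfies
\begin{equation}\label{eq:period}
F_\gamma(s+2\pi)=F_\gamma(s)+A(\gamma).
\end{equation}

The map $\gamma$ extends to a biholomorphism from a neighborhood of $\bR/2\pi\bZ$ in $\bC/2\pi\bZ$ onto a neighborhood of the curve.
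Hence there is $\varepsilon_\gamma>0$ with the following property.
For each $s\in\bR$, the extension has a holomorphic inverse $\gamma_s^{-1}$ on $\{|w-\gamma(s)|<\varepsilon_\gamma\}$ that is real on the curve and takes values within distance $1$ of $s$.

\begin{lemma}\label{lem:uniform}
Let $(c_n)_n$ be analytic curves converging uniformly to a Jordan curve $c$.
\begin{itemize}
\item[(1)] The numbers $\mu\coloneqq\inf_{n,s}|c_n(s+\pi)-c_n(s)|$ and $A_0\coloneqq\inf_nA(c_n)$ are positive.
\item[(2)] For each $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon]$ such that, for all $n$, any two points of $c_n$ at distance at most $\delta(\varepsilon)$ are joined by an arc of $c_n$ of diameter at most $\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
The curves $c_n$ and $c$ form a compact set $K$ of injective maps in $C^0(\bR/2\pi\bZ,\bC)$.
So $|\gamma(s)-\gamma(s')|$ has a positive lower bound when $\gamma\in K$ and the distance from $s$ to $s'$ in $\bR/2\pi\bZ$ is at least a given positive number.
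This shows $\mu>0$, and together with the equicontinuity of $K$ it gives~(2).
By comparing winding numbers, we see that a closed disk inside $c$ is inside $c_n$ for all large $n$.
Hence $A_0>0$.
\end{proof}

\subsection{Mod 2 degree}

We use two facts from Smale~\cite{Smale}: a smooth Fredholm map between separable Banach manifolds is locally proper, and its regular values form a residual set.
They have the following standard consequence.

\begin{proposition}\label{prop:degree}
Let $X,Y$ be separable real Hilbert spaces and let $\Phi\colon[0,r_0]\times X\to Y$ be smooth.
Assume that each $\Phi_r=\Phi(r,\cdot)$ is Fredholm of index $0$ and that $\Phi^{-1}(0)$ is compact.
If $\Phi_0$ has exactly one zero and its derivative there is invertible, then $\Phi_{r_0}$ has a zero.
\end{proposition}
\begin{proof}
Suppose not.
Choose an open neighborhood $W$ of $\Phi^{-1}(0)$ so small that $\Phi|_{\overline W}$ is proper, $W$ misses $\{r=r_0\}$, and $\Phi_0$ maps $W\cap\{r=0\}$ diffeomorphically onto a neighborhood of $0$.
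The set $\Phi(\overline W\setminus W)$ is closed and misses $0$.
For a regular value $y$ close to $0$, the set $\Phi^{-1}(y)\cap W$ is then a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{Branched disks associated with Jordan curves}\label{sec:disks}

In this section and the next, we fix $\theta\in(0,\pi)$ and a sequence $(c_n)_n$ as in Lemma~\ref{lem:uniform}.
We let $\gamma$ be any member of the sequence and put $A=A(\gamma)$.

\subsection{Definition and energy}

Put $a\coloneqq\theta/2\pi$ and $b\coloneqq(\pi-\theta)/2\pi$, so that $a,b>0$ and $a+b=1/2$.
For $r\in[0,1)$, using principal powers, define
\[
m_r(t)\coloneqq(1-re^{-2it})^a(1+re^{-2it})^b .
\]

\begin{definition}
An \emph{$r$-disk} on $\gamma$ consists of continuous functions $p,q\colon\overline\bD\to\bC$, holomorphic in $\bD$, and a continuous function $h\colon\bR\to\bR$ such that $h(t)-t$ is $2\pi$-periodic and
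\begin{gather}
\gamma(h(t))=p(e^{2it})+e^{it}m_r(t)\,q(e^{2it})\qquad(t\in\bR),\label{eq:bc}\\
h(0)=0,\qquad h(\pi)=\pi,\qquad h(3\pi/2)=h(\pi/2)+\pi.\label{eq:normal}
\end{gather}
\end{definition}

Write $G(t)$ for the right-hand side of \eqref{eq:bc}.
It is holomorphic for small $\Imag t>0$ and continuous up to $\bR$.
For $t_0\in\bR$, we note the following.
\begin{itemize}
\item[(R)] If $G$ is defined and $|G-G(t_0)|<\varepsilon_\gamma$ on $\{|t-t_0|<\rho,\ \Imag t\ge0\}$, then $h$ extends holomorphically to $\{|t-t_0|<\rho\}$ with $|h-h(t_0)|\le1$.
\end{itemize}
Indeed, on the diameter, $\gamma_{h(t_0)}^{-1}\circ G$ and $h$ are continuous real lifts of the same path in $\gamma$, and they agree at $t_0$.
They are therefore equal, and Schwarz reflection applies.
By (R), the function $h$ is real analytic.
Since $G(t)+G(t+\pi)=2p(e^{2it})$ and $G(t)-G(t+\pi)=2e^{it}m_r(t)q(e^{2it})$, the functions $p$ and $q$ extend holomorphically across $\partial\bD$.

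With an $r$-disk we associate the multivalued holomorphic maps
\[
Q(z)\coloneqq(z-r)^a(z+r)^bq(z),\qquad u\coloneqq(p+Q,\,p-Q)
\]
on $\overline\bD\setminus\{\pm r\}$.
Continuation along a counterclockwise simple loop multiplies $Q$ by
\begin{equation}\label{eq:monodromy}
e^{i\theta},\qquad e^{i(\pi-\theta)},\qquad\text{or}\qquad-1
\end{equation}
when the loop encloses only $r$, only $-r$, or both, respectively.
On $\{r<|z|\le1\}$, we call $\pm\sqrt z\,(1-r/z)^a(1+r/z)^bq(z)$ the \emph{outer branches} of $Q$.
For the outer branch with $\sqrt z=e^{it}$, equation \eqref{eq:bc} reads
\begin{equation}\label{eq:boundary}
u(e^{2it})=\bigl(\gamma(h(t)),\,\gamma(h(t+\pi))\bigr).
\end{equation}

\begin{example}
For the unit circle $\gamma(s)=e^{is}$, an $r$-disk is given by $p=0$, $q(z)=(1-rz)^{-a}(1+rz)^{-b}$ and $h(t)=t+2\arg m_r(t)$.
\end{example}

Two branches of $Q$ differ by a constant factor of modulus $1$.
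Hence $|Q|$, $|u|$,
\[
|u'|^2=2|p'|^2+2|Q'|^2,\qquad
\beta\coloneqq(p+Q)^*\alpha+(p-Q)^*\alpha=2p^*\alpha+2Q^*\alpha
\]
are single-valued, and $d\beta$ is $|u'|^2$ times the area form.
For an open set $U$ and an arc $\sigma$, define the \emph{energy} and the \emph{length} by
\[
E(U)\coloneqq\int_U|u'|^2,\qquad\ell(\sigma)\coloneqq\int_\sigma|u'|\,|dz| .
\]

\begin{lemma}\label{lem:stokes}
If $U\subset\bD$ is a domain whose boundary is piecewise smooth and misses $\pm r$, then $E(U)=\int_{\partial U}\beta$.
In particular, $E(\bD)=A$.
\end{lemma}
\begin{proof}
Near $\pm r$, the function $Q$ is $(z\mp r)^\nu$ times a holomorphic function, with $\nu>0$.
So the integral of $\beta$ over the circle of radius $\rho$ about $\pm r$ is $O(\rho+\rho^{2\nu})$.
Remove small disks about $\pm r$, apply Stokes' theorem, and let $\rho\to0$.
For $U=\bD$, equation \eqref{eq:boundary} with $0\le t\le\pi$ gives $\int_{\partial\bD}\beta=F_\gamma(h(2\pi))-F_\gamma(h(0))=A$.
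\end{proof}

\subsection{Length--area estimates}

For $z_0\in\overline\bD$ and $0<\rho\le1$, put
\[
U(z_0,\rho)\coloneqq\{z\in\bD\mid|z-z_0|<\rho\},\qquad
\sigma(z_0,\rho)\coloneqq\{z\in\overline\bD\mid|z-z_0|=\rho\}.
\]

\begin{lemma}[Courant--Lebesgue]\label{lem:CL}
For $0<\rho_1<\rho_2\le1$, there is $\rho\in(\rho_1,\rho_2)$ such that $\sigma(z_0,\rho)$ misses $\pm r$ and
\[
\ell(\sigma(z_0,\rho))^2\le\frac{2\pi E(U(z_0,\rho_2))}{\log(\rho_2/\rho_1)} .
\]
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $\ell(\sigma(z_0,\rho))^2\le2\pi\rho\int_{\sigma(z_0,\rho)}|u'|^2|dz|$.
Integrating against $d\rho/\rho$, we see that the asserted bound holds for a set of $\rho$ of positive measure.
\end{proof}

The next lemma says that, behind a short crosscut, either $u$ is almost constant or it has almost all of the energy.

\begin{lemma}\label{lem:small}
Let $z_0\in\partial\bD$, $0<\rho<1-r$ and $\varepsilon>0$, and put $U=U(z_0,\rho)$ and $\sigma=\sigma(z_0,\rho)$.
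Assume that
\[
\ell(\sigma)\le\delta(\varepsilon)\qquad\text{and}\qquad E(U)<A-\pi\varepsilon^2 .
\]
Then, for either outer branch of $Q$, the function $g=p+Q$ maps $\overline U$ into a closed disk of radius $\varepsilon$.
\end{lemma}
\begin{proof}
The set $\overline U$ is convex and lies in $\{|z|>r\}$, so $g$ is single-valued on it.
Moreover, $|g'|\le|u'|$, and $g$ maps the arc $I=\partial U\cap\partial\bD$ into $\gamma$.
By Lemma~\ref{lem:uniform}, the endpoints of the path $g(\sigma)$ are joined by an arc $J\subset\gamma$ of diameter at most $\varepsilon$.
The closed disk $B$ of radius $\varepsilon$ about one endpoint contains $J$ and $g(\sigma)$.
Closing up both $g(I)$ and $g(\sigma)$ with $J$, we write the cycle $g(\partial U)$ as the sum of a loop in $\gamma$, say of degree $k$, and a loop in $B$.

By the argument principle, a point $w\notin B\cup\gamma$ has $k$ preimages in $U$, counted with multiplicity, if it is inside $\gamma$, and none if it is outside.
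If $k\neq0$, then $E(U)\ge\operatorname{Area}g(U)\ge A-\pi\varepsilon^2$, contrary to the assumption.
Thus $k=0$ and $g(U)\setminus B\subset\gamma$.
If $g$ is not constant, then $g(U)\setminus B$ is open and hence empty.
If $g$ is constant, there is nothing to prove.
\end{proof}

\subsection{Energy near the marked points}

Put $d_r\coloneqq1-r$ and
\[
N_\pm\coloneqq U\bigl(\pm1,\tfrac34d_r\bigr)\cup U\bigl(\pm r,\tfrac34d_r\bigr).
\]
The following is the main estimate.

\begin{proposition}\label{prop:kappa}
There is $\kappa>0$, depending only on $\theta$ and the sequence $(c_n)_n$, such that
\[
E(N_+)\ge\kappa\qquad\text{and}\qquad E(N_-)\ge\kappa
\]
for every $n$, every $r\in[0,1)$ and every $r$-disk on $c_n$.
\end{proposition}
\begin{proof}
Choose $\varepsilon>0$ with $8\varepsilon\le\mu$ and $\pi\varepsilon^2\le A_0/2$.
Then choose $\kappa\in(0,A_0/2]$ so small that $L\coloneqq(2\pi\kappa/\log\frac32)^{1/2}$ satisfies $L\le\delta(\varepsilon)$ and $4L<\mu\sin\theta$.

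Suppose that $E(N_+)<\kappa$.
Lemma~\ref{lem:CL} gives $\rho,\rho'\in(\frac12d_r,\frac34d_r)$ such that $\sigma=\sigma(1,\rho)$ and $\sigma'=\sigma(r,\rho')$ satisfy $\ell(\sigma),\ell(\sigma')\le L$.
The set $\sigma'$ is a full circle in $\bD$.
Since the two centers are at distance $d_r$, it meets $\sigma$ at some point $z_1$.

Going once around $\sigma'$ changes the value of $Q$ at $z_1$ by at most $L$.
It also multiplies this value by one of the numbers \eqref{eq:monodromy}, each of which is at distance at least $\sin\theta$ from $1$.
Hence $|Q(z_1)|\le L/\sin\theta<\mu/4$.

On the other hand, $E(U(1,\rho))<\kappa\le A-\pi\varepsilon^2$, so Lemma~\ref{lem:small} applies to $U(1,\rho)$.
For an outer branch of $Q$, each of $p\pm Q$ therefore changes by at most $2\varepsilon$ between $1$ and $z_1$.
By \eqref{eq:normal} and \eqref{eq:boundary}, their values at $1$ have the form $\gamma(s)$ and $\gamma(s+\pi)$.
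Thus
\[
\mu\le4\varepsilon+2|Q(z_1)|<\mu,
\]
a contradiction.
For $N_-$, use the centers $-1$ and $-r$ and the last condition in \eqref{eq:normal}.
\end{proof}

\begin{corollary}\label{cor:compact}
Fix $\gamma$ and $r_0<1$.
Then $h'$ and $h''$ are uniformly bounded over all $r$-disks on $\gamma$ with $r\le r_0$.
\end{corollary}
\begin{proof}
Choose $\varepsilon>0$ with $2\varepsilon<\varepsilon_\gamma$ and $\pi\varepsilon^2<\kappa$.
Put $\rho_2=(1-r_0)/4$, and choose $\rho_1\in(0,\rho_2)$ with $2\pi A/\log(\rho_2/\rho_1)\le\delta(\varepsilon)^2$.

Let $t_0\in\bR$ and $z_0=e^{2it_0}$.
The point $z_0$ is at distance at least $d_r$ from both of $\pm r$ and from one of $\pm1$.
Since $\rho_2\le d_r/4$, the set $U(z_0,\rho_2)$ misses $N_+$ or $N_-$.
Hence
\[
E(U(z_0,\rho_2))\le A-\kappa<A-\pi\varepsilon^2 .
\]
By Lemmas~\ref{lem:CL} and~\ref{lem:small}, for either outer branch, $p+Q$ oscillates by at most $2\varepsilon$ on $\overline{U(z_0,\rho_1)}$.
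As $|e^{2it}-z_0|\le2|t-t_0|$ for $\Imag t\ge0$, we may apply (R) with radius $\rho_1/2$.
Cauchy's estimates now bound $h'(t_0)$ and $h''(t_0)$ in terms of $\rho_1$ alone.
\end{proof}

\section{Existence of branched disks}\label{sec:existence}

The goal of this section is the following statement.

\begin{theorem}\label{thm:existence}
For every $r_0\in(0,1)$, there is an $r_0$-disk on $\gamma$.
\end{theorem}

We first write \eqref{eq:bc} as an equation for $h$ alone.
Let $H$ be the Sobolev space $W^{1,2}(\bR/2\pi\bZ,\bC)$ and let $H_\bR$ be its subspace of real functions.
Recall that $H$ is a Banach algebra, that its elements have absolutely convergent Fourier series, and that composition with a smooth function acts smoothly on it.
Let $H_+$ and $H_-$ be the closed spans of the $e^{ikt}$ with $k\ge0$ and $k<0$, respectively, and let $P\colon H\to H_-$ be the projection.
For $g\in H$, let $g_{\mathrm{ev}}$ and $g_{\mathrm{odd}}$ be the parts with even and odd frequencies, and put
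\[
P_rg\coloneqq Pg_{\mathrm{ev}}+m_rP(g_{\mathrm{odd}}/m_r).
\]
Since $m_r$ is a nowhere vanishing power series in $e^{-2it}$, both terms lie in $H_-$, and they have even and odd frequencies, respectively.
Hence $P_rg=0$ if and only if $g_{\mathrm{ev}}$ and $g_{\mathrm{odd}}/m_r$ lie in $H_+$.
This means exactly that $g$ has the form of the right-hand side of \eqref{eq:bc}.

Let $X\coloneqq\{v\in H_\bR\mid v(0)=v(\pi)=0,\ v(\pi/2)=v(3\pi/2)\}$, a closed subspace of codimension $3$.
Writing $h(t)=t+v(t)$, we define a smooth map
\[
\Phi\colon[0,r_0]\times X\to H_-,\qquad\Phi_r(v)\coloneqq P_r(\gamma\circ h).
\]
The zeros of $\Phi_r$ correspond to the $r$-disks on $\gamma$.
The derivative of $\Phi_r$ at $v$ is $\eta\mapsto P_r(\gamma'(h)\eta)$.

\begin{lemma}\label{lem:index}
Each $\Phi_r$ is Fredholm of index $0$.
\end{lemma}
\begin{proof}
The commutator of $P$ with multiplication by a trigonometric polynomial has finite rank.
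By approximation, $m_rP-Pm_r$ is compact, and hence so is $P_r-P$.
It is therefore enough to show that $\eta\mapsto P(\gamma'(h)\eta)$ is Fredholm of index $3$ on $H_\bR$.

By the theorem of turning tangents, $\gamma'(h)$ has winding number $1$, so $\gamma'(h)=e^{it}e^{g}$ with $g\in H$.
Write $g=g_0+g_+$, where $g_0=Pg+\overline{Pg}\in H_\bR$ and $g_+\in H_+$.
Multiplication by $e^{g_0}$ is an automorphism of $H_\bR$, and multiplication by $e^{g_+}$ induces an automorphism of $H/H_+\simeq H_-$.
This reduces us to the operator $\eta\mapsto P(e^{it}\eta)$.
Fourier expansion shows that it is onto and that its kernel is spanned by $1$, $\cos t$ and $\sin t$.
\end{proof}

\begin{lemma}\label{lem:base}
The map $\Phi_0$ has exactly one zero, and its derivative there is invertible.
\end{lemma}
\begin{proof}
Since $m_0=1$, equation \eqref{eq:bc} says that $\gamma(h(t))=\psi(e^{it})$ for the holomorphic function $\psi(z)=p(z^2)+zq(z^2)$.
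By the argument principle and the open mapping theorem, $\psi$ is a conformal map of $\bD$ onto the inside of $\gamma$.
Conversely, such conformal maps exist by the Riemann mapping theorem.
They extend conformally across $\partial\bD$ by Carath\'eodory's theorem and reflection, so each has boundary values $\gamma\circ h$ with $h$ analytic and $h'>0$.

The conformal maps with $\psi(1)=\gamma(0)$ and $\psi(-1)=\gamma(\pi)$ form one family $\psi_0\bigl(\frac{z+s}{1+sz}\bigr)$, $-1<s<1$.
Each has a unique $h$ with $h(0)=0$, and then $h(\pi)=\pi$.
As $s$ increases, $h(\pi/2)$ strictly decreases from $\pi$ to $0$, and $h(3\pi/2)$ strictly increases from $\pi$ to $2\pi$.
So exactly one $s$ satisfies \eqref{eq:normal}.

Let $\eta\in X$ lie in the kernel of the derivative at this zero, that is, $\gamma'(h)\eta\in H_+$.
We have $\gamma'(h)h'=ie^{it}\psi'(e^{it})$, and $\psi'(e^{it})$ is invertible in the algebra $H_+$.
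Thus $e^{it}\eta/h'\in H_+$, which gives
\[
\eta=h'\cdot(k_0+k_1\cos t+k_2\sin t)
\]
with real constants $k_j$.
The conditions $\eta(0)=\eta(\pi)=0$ give $k_0=k_1=0$.
Since $h'>0$, the condition $\eta(\pi/2)=\eta(3\pi/2)$ then gives $k_2=0$.
The derivative is injective and has index $0$, so it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Corollary~\ref{cor:compact}, the functions $v$ occurring in the closed set $\Phi^{-1}(0)$ are bounded in $C^2$.
This set is therefore compact by the Arzel\`a--Ascoli theorem.
By Lemmas~\ref{lem:index} and~\ref{lem:base}, Proposition~\ref{prop:degree} applies.
\end{proof}

\section{Jordan curves}\label{sec:curves}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ and $(c_n)_n$ be as in Definition~\ref{def:lift}.
Replace each $c_n$ by a partial sum of its Fourier series that is sufficiently $C^1$-close to it.
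This preserves embeddedness and conditions (1) and (2).
After passing to a subsequence and reversing the parameter if necessary, all $c_n$ are oriented counterclockwise, and so they are analytic curves.
By \eqref{eq:alpha}, the functions $F_n\coloneqq F_{c_n}$ converge locally uniformly to a continuous function $F$.
By \eqref{eq:period}, the areas $A_n\coloneqq A(c_n)$ converge to $A_\infty\coloneqq F(2\pi)$, and
\begin{equation}\label{eq:periodlimit}
F(s+2\pi)=F(s)+A_\infty .
\end{equation}

\noindent(a) We first find an approximate rectangle on $c_n$.

For $n\ge3$, put $r=1-1/n$ and take an $r$-disk on $c_n$ by Theorem~\ref{thm:existence}.
Lemma~\ref{lem:CL} gives $\rho\in(2/n,1)$ such that $\sigma=\sigma(1,\rho)$ satisfies
\[
\ell_n\coloneqq\ell(\sigma)\le\bigl(2\pi A_n/\log(n/2)\bigr)^{1/2}\longrightarrow0 .
\]
The domain $U=U(1,\rho)$ contains $N_+$ and misses $N_-$.
In particular, it contains $r$ but not $-r$.
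By Lemma~\ref{lem:stokes} and Proposition~\ref{prop:kappa}, its energy $E_n\coloneqq E(U)$ satisfies
\begin{equation}\label{eq:window}
\kappa\le E_n\le A_n-\kappa .
\end{equation}

Let $e^{\pm2i\tau}$, with $0<\tau<\pi/2$, be the endpoints of $\sigma$, and put
\[
(s_{n,1},s_{n,2},s_{n,3},s_{n,4})\coloneqq\bigl(h(-\tau),h(\tau),h(\pi-\tau),h(\pi+\tau)\bigr),\qquad w_{n,j}\coloneqq c_n(s_{n,j}).
\]
We follow $(2p,2Q)$ counterclockwise around $\partial U$, starting at $e^{-2i\tau}$.
By \eqref{eq:boundary}, its initial value is $(w_{n,1}+w_{n,3},\,w_{n,1}-w_{n,3})$, and its value at $e^{2i\tau}$ is $(w_{n,2}+w_{n,4},\,w_{n,2}-w_{n,4})$.
By \eqref{eq:monodromy}, it returns along $\sigma$ to $(w_{n,1}+w_{n,3},\,e^{i\theta}(w_{n,1}-w_{n,3}))$.
Therefore
\begin{equation}\label{eq:approx}
\begin{aligned}
|(w_{n,2}+w_{n,4})-(w_{n,1}+w_{n,3})|&\le2\ell_n,\\
|(w_{n,2}-w_{n,4})-e^{i\theta}(w_{n,1}-w_{n,3})|&\le2\ell_n .
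\end{aligned}
\end{equation}
On $\sigma$ we have $|u|\le\sqrt2\max|c_n|+\ell_n$, so $|\int_\sigma\beta|\le\frac12\ell_n\max_\sigma|u|\to0$.
Lemma~\ref{lem:stokes} and \eqref{eq:boundary} then give
\begin{equation}\label{eq:action}
E_n=\sum_{j=1}^4(-1)^jF_n(s_{n,j})+o(1).
\end{equation}

\noindent(b) We now pass to the limit.

Move each $s_{n,j}$ into $[0,2\pi]$ by adding a multiple of $2\pi$.
This does not change $w_{n,j}$, and by \eqref{eq:period} it introduces a term $k_nA_n$ with $k_n\in\bZ$ into \eqref{eq:action}.
All other terms are then bounded and $A_n\ge A_0$, so $(k_n)_n$ is bounded.
Passing to a subsequence, we may assume that $k_n$ is constant and $s_{n,j}\to s_j$.
From \eqref{eq:window} and \eqref{eq:action} we get
\begin{equation}\label{eq:nonzero}
\sum_{j=1}^4(-1)^jF(s_j)\notin A_\infty\bZ .
\end{equation}
By \eqref{eq:approx}, the points $w_j\coloneqq c(s_j)$ satisfy
\[
w_2+w_4=w_1+w_3,\qquad w_2-w_4=e^{i\theta}(w_1-w_3).
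\]
If $w_1=w_3$, then all four points coincide.
Since $c$ is a Jordan curve, the $s_j$ are then congruent modulo $2\pi$, and \eqref{eq:periodlimit} contradicts \eqref{eq:nonzero}.
Hence $w_1\neq w_3$.
The segments $w_1w_3$ and $w_2w_4$ have the same midpoint and the same positive length, and they meet at the angle $\theta$.
They are the diagonals of a $\theta$-rectangle with vertices on $c$.
\end{proof}

\subsection{Rectifiable curves}

As in \cite{GL24,AI}, we approximate by level curves of the Riemann map.

\begin{proof}[Proof of Corollary~\ref{cor:rectifiable}]
Let $\varphi$ be a conformal map of $\bD$ onto the inside of the curve, extended to a homeomorphism of the closures.
We may parametrize the curve by $c(t)=\varphi(e^{it})$.
The smooth Jordan curves $c_n(t)=\varphi((1-1/n)e^{it})$, $n\ge2$, converge uniformly to $c$.
Since the curve has finite length, $\varphi'$ belongs to the Hardy space $H^1$ \cite[Thm.~6.8]{Pommerenke}; that is, the lengths of the $c_n$ are bounded by some $L$.
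Writing $c_n=x_n+i\xi_n$ and integrating by parts, we have
\[
f_n(t)-f_m(t)=\int_0^t(\xi_n-\xi_m)\,dx_n-\int_0^t(x_n-x_m)\,d\xi_m+\bigl[\xi_m(x_n-x_m)\bigr]_0^t .
\]
For $t\in[0,2\pi]$, its absolute value is at most $2(L+\max|\varphi|)\max|c_n-c_m|$.
Since $f_n(t+2\pi)=f_n(t)+f_n(2\pi)$, the sequence $(f_n)_n$ converges locally uniformly on $\bR$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
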